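\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Alt}{\operatorname{Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Nonsplit extensions by alternating groups]{Nonsplit Extensions by
Alternating Groups: Elementary Proofs of the Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick and Liebeck proved that, for $k>20$, a nonsplit extension of a finite
group by $A_k$ cannot act faithfully on fewer than $k(k-1)$ points. They also
found examples on $2k(k-1)$ points, and on $\frac12pk(k-1)$ points for each odd
prime $p$ dividing $k$. We give short proofs of these results, using no
cohomology, representation theory or machine computation. We obtain the lower
bound for all $k\ge 9$, and show that it is attained when $4$ divides $k$.
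\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the least degree of a faithful permutation
representation of a finite group $H$ which fits into a nonsplit exact sequence
\begin{equation}\label{exten}
1\longrightarrow M\longrightarrow H\stackrel{\pi}{\longrightarrow}A_k
\longrightarrow 1,
\end{equation}
where $A_k$ is the alternating group on $\Omega=\{1,\ldots,k\}$.

As reported in \cite{GL}, Babai proved that this degree is at least
$(\frac12-o(1))k^2$, and asked whether it might have to be exponential in $k$.
Guralnick and Liebeck \cite{GL} raised his bound to $k(k-1)$, and answered the
question with examples of quadratic degree. We prove both of their main theorems,
in the following stronger forms.

\begin{theorem}\label{lower}
Let $k\ge 9$. If $(\ref{exten})$ does not split, then every faithful permutation
representation of $H$ has degree at least $k(k-1)$.
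\end{theorem}

This is \cite[Theorem 1.1]{GL} when $k>20$. It was suggested there that the bound
could probably be improved to $\frac32k(k-1)$. Part (iii) of the next theorem
shows that no improvement is possible when $4$ divides $k$.

\begin{theorem}\label{upper}
Let $k\ge 4$. In each of the following cases there is a transitive permutation
group $H$ of degree $\ell$ which is a nonsplit extension $(\ref{exten})$ of an
elementary abelian $p$-group $M$ by $A_k$:
\begin{itemize}
\item[{\rm (i)}] $p$ is an odd prime dividing $k$, and $\ell=\frac12pk(k-1)$;
\item[{\rm (ii)}] $p=2$ and $\ell=2k(k-1)$;
\item[{\rm (iii)}] $p=2$, $4$ divides $k$, and $\ell=k(k-1)$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) contain \cite[Theorem 1.2]{GL}, where $k\ge10$. Part (iii)
appears to be new, and nothing else in the note depends on it.

The proofs in \cite{GL} rest on the structure of Specht modules, on known second
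cohomology groups of alternating groups and, in characteristic $2$, on a Magma
computation. Our arguments instead use \emph{transversals} of a partition, meaning
sets which contain exactly one point from each part. For the lower bound, a
commutator and its conjugates produce a transversal whose stabilizer maps onto
$A_k$. For parts (i) and (ii) of Theorem \ref{upper}, we write down the
permutations in $H$ and name an element of $A_k$ which has no lift of the same
order. Apart from the simplicity of alternating groups, the only result we quote is
the classical description of their subgroups of small index (Lemma \ref{index}).

Theorem \ref{lower} is proved in \S\ref{lowerbound}. The examples for odd $p$ are
in \S\ref{odd}, and those for $p=2$ are in \S\ref{even}. A remark in each section
records what is taken from earlier work.

Groups act on the right, and $[a,b]=a^{-1}a^b$. For $J\subseteq\Omega$ we write
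$\Alt(J)$ for the subgroup of $A_k$ fixing every point outside $J$. The set of
$2$-element subsets of $\Omega$ is denoted by $\PP$.

\section{The lower bound: proof of Theorem \ref{lower}}\label{lowerbound}

Let $k\ge9$ throughout this section. The following is the case $r=2$ of
\cite[Theorem 5.2A]{DM}.

\begin{lemma}\label{index}
A proper subgroup of $A_k$ of index less than $\binom k2$ is the stabilizer of a
point of $\Omega$.
\end{lemma}

The main step is the next lemma.

\begin{lemma}\label{blocks}
Let $\pi:H\to A_k$ be a surjective homomorphism. Suppose that $H$ acts on a set
$\Delta$ partitioned into nonempty blocks $B_1,\ldots,B_k$ of size at most $k-2$,
and that $B_i^h=B_{i^{\pi(h)}}$ for all $i$ and $h$. Then there is a transversal
$T$ of the blocks whose setwise stabilizer in $H$ maps onto $A_k$.
\end{lemma}

\begin{proof}
Let $N_i$ and $K_i$ be the setwise and pointwise stabilizers of $B_i$ in $H$. For
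$J\subsetneq\Omega$ put $H(J)=\bigcap_{i\notin J}K_i$. We claim that
\begin{equation}\label{onto}
\pi(H(J))=\Alt(J)\quad\hbox{whenever }|J|\ge5.
\end{equation}
The group $\pi(N_i)\cong A_{k-1}$ is simple, and its normal subgroup $\pi(K_i)$ has
index at most $(k-2)!<|A_{k-1}|$. Hence $\pi(K_i)=\pi(N_i)$. Put
$N=\pi^{-1}(\Alt(J))$. Then for each $i\notin J$, the subgroup $K_i\cap N$ is normal
in $N$ and maps onto $\Alt(J)$. If two normal subgroups $X,Y$ of $N$ map onto
$\Alt(J)$, then so does $X\cap Y$, because it contains $[X,Y]$ and $\Alt(J)$ is
perfect. Applying this repeatedly gives (\ref{onto}).

By (\ref{onto}) we can choose
\[
a\in H(\{1,3,4,5,6\}),\quad b\in H(\{1,2,7,8,9\})
\quad\hbox{with}\quad B_1^a=B_3,\ \ B_1^b=B_2.
\]
We calculate the permutation of $\Delta$ induced by $t=[a,b]$. The involution
$\tau=\prod_{x\in B_1}(x,\,x^b)$ agrees with $b$ on every point moved by $a$, so
$a^b=a^\tau$ on $\Delta$. As $a$ fixes $B_2$ pointwise, it follows that $t$ acts as
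\[
a^{-1}\tau a\tau=\tau^a\tau=\prod_{x\in B_1}(x^a,\,x^b)(x,\,x^b)
=\prod_{x\in B_1}(x,\,x^b,\,x^a).
\]

For $3\le i\le k$, use (\ref{onto}) again to choose $h_i\in H(\{3,\ldots,k\})$ with
$B_3^{h_i}=B_i$. Then $t_i=t^{h_i}$ acts as $\prod_{x\in B_1}(x,\,x^b,\,x^{ah_i})$.
Fix $x\in B_1$ and let
\[
T=\{x,\ x^b,\ x^{ah_3},\ \ldots,\ x^{ah_k}\}.
\]
This is a transversal. Each $t_i$ permutes three of its points and fixes the
others, and the elements $\pi(t_i)=(1\,2\,i)$ generate $A_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that $H$ acts faithfully on fewer than $k(k-1)$ points. A subgroup of $H$
which maps onto $A_k$ is again a nonsplit extension, so we may assume that no
proper subgroup does so. Since $M\ne1$, there is an $H$-orbit $\Delta$ on which $M$
acts nontrivially. The $M$-orbits in $\Delta$ have a common size $m\ge2$, so there
are fewer than $\binom k2$ of them, and $H/M=A_k$ permutes them transitively. By
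Lemma \ref{index}, either there is just one, or there are $k$ of them, permuted
naturally.

In the first case the stabilizer of a point of $\Delta$ maps onto $A_k$. In the
second case $km<k(k-1)$, so $m\le k-2$, and by Lemma \ref{blocks} the stabilizer of
some transversal of these $M$-orbits maps onto $A_k$. In either case the stabilizer
is a proper subgroup, as $H$ is transitive on $\Delta$ and $m\ge2$. This is a
contradiction.
\end{proof}

\noindent{\bf Remark } The passage to a minimal subgroup and the use of Lemma
\ref{index} follow \cite[\S2]{GL}. Lemma \ref{blocks} replaces the remainder of the
proof given there. The calculation of $[a,b]$ is a version for blocks of the
classical fact, used in Bochert's theorem \cite[\S3.3]{DM}, that the commutator of
two permutations whose supports meet in one point is a $3$-cycle.

\section{Proof of Theorem \ref{upper} -- odd primes}\label{odd}

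Let $k\ge4$. We begin with a construction which makes sense for every prime $p$.
Let $U$ be the vector space over $\F_p$ with basis $e_1,\ldots,e_k$, permuted
naturally by $A_k$, and let $s(u)$ be the sum of the coordinates of $u\in U$. For
$P=\{i,j\}\in\PP$ let $L_P$ be the line spanned by $e_i-e_j$, and put
\[
\Lambda_P=\{P\}\times L_P,\qquad \Lambda=\bigcup_{P\in\PP}\Lambda_P .
\]
Thus $|\Lambda|=\frac12pk(k-1)$. The permutations of $\Lambda$ of the form
\begin{equation}\label{perm}
h:(P,u)\mapsto(P^g,\ u^g+v_P),\qquad\hbox{where }g\in A_k,\ v_P\in L_{P^g},
\end{equation}
make up a group $E$. The map $\pi:h\mapsto g$ is a homomorphism, whose kernel is
the elementary abelian $p$-group $\prod_P L_P$.

For a transversal $T$ of the sets $\Lambda_P$, define
\[
\beta(T)=e_1+\sum_{(P,u)\in T}u ,
\]
and observe that $s(\beta(T))=1$. Our group is the subgroup
\[
H=\{h\in E:\ \beta(T^h)=\beta(T)^{\pi(h)}\hbox{ for all transversals }T\},
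\]
and $M=H\cap\ker\pi$.

\begin{lemma}\label{group}
The group $H$ maps onto $A_k$ and is transitive on $\Lambda$.
\end{lemma}

\begin{proof}
For $h$ as in (\ref{perm}) we have
$\beta(T^h)-\beta(T)^g=e_1-e_1^g+\sum_Pv_P$. So $h\in H$ if and only if
$\sum_Pv_P=e_1^g-e_1$. This equation has a solution for every $g$, since its right
hand side lies in one of the lines. For $g=1$ and distinct $i,j,l$, one solution
has nonzero terms $e_i-e_j$, $e_j-e_l$, $e_l-e_i$. Hence $M$ is transitive on each
$\Lambda_{\{i,j\}}$, and $H$ is transitive on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}{\rm(i)}]
Let $p$ be an odd prime dividing $k$, and let $g\in A_k$ be a product of $k/p$
disjoint $p$-cycles. It is enough to show that $g$ has no lift $h\in H$ of order
$p$. Suppose that it does. As $p$ is odd, all orbits of $\langle g\rangle$ on $\PP$
have length $p$. Choose one $P$ from each of these orbits, and one point of
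$\Lambda_P$ for each chosen $P$. The $\langle h\rangle$-orbits of these points
together form a transversal $T$ with $T^h=T$. Then $g$ fixes $\beta(T)$, so the
coordinates of $\beta(T)$ are constant on each $p$-cycle of $g$. This gives
$s(\beta(T))=0$, whereas $s(\beta(T))=1$.
\end{proof}

\noindent{\bf Remark } Here $M$ is the module used in \cite[\S3]{GL}. The group $H$
is an explicit form of the extension obtained there from a connecting homomorphism
in cohomology, applied to the cocycle $g\mapsto e_1^g-e_1$. One can also regard $M$
as the first homology of the complete graph modulo $p$. Extensions of such modules
are familiar in the theory of graph coverings (see \cite{MMP}).

\section{Proof of Theorem \ref{upper} -- the prime $2$}\label{even}

Again let $k\ge4$. For part (ii) we place a copy of $\ZZ/4$ over each pair.

\begin{proof}[Proof of Theorem \ref{upper}{\rm(ii)}]
Let $\Gamma=\PP\times\ZZ/4$, a set of size $2k(k-1)$. For $i<j$, define
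$\rho(\{i,j\},a)$ to be the ordered pair $(i,j)$ if $a$ is even, and $(j,i)$ if $a$
is odd. Let $H$ be the group of those permutations
\[
h:(P,a)\mapsto(P^g,\ a+c_P),\qquad\hbox{where }g\in A_k,\ c_P\in\ZZ/4,
\]
which satisfy $\rho(x^h)=\rho(x)^g$ for all $x\in\Gamma$. For $P=\{i,j\}$ with
$i<j$, this condition says just that $c_P$ is odd if $i^g>j^g$, and even otherwise.
So $h\mapsto g$ maps $H$ onto $A_k$, with kernel $M\cong(\ZZ/2)^{\binom k2}$. The
orbits of $M$ are the fibres of $\rho$, and $A_k$ is $2$-transitive, so $H$ is
transitive on $\Gamma$.

If $h$ is any lift of $(1\,2)(3\,4)$, then $c_{\{1,2\}}$ is odd, so $h$ acts as a
$4$-cycle on the four points $(\{1,2\},a)$. Hence $h^2\ne1$, and the extension does
not split.
\end{proof}

\noindent{\bf Remark } The permutation module on pairs is also the starting point of
\cite[\S4]{GL}. Reading $c_P$ as the signed number of crossings of two strands
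identifies the group above with the preimage of $A_k$ in the quotient of the braid
group by its level $4$ subgroup \cite{BM}. Kordek and Margalit \cite{KM} proved that
this quotient does not split as an extension by $S_k$; see also \cite{DN}. Our proof
uses none of these facts.

\medskip
For part (iii) we return to the construction of \S\ref{odd}.

\begin{proof}[Proof of Theorem \ref{upper}{\rm(iii)}]
Let $4$ divide $k$, and let $H$ be the group of Lemma \ref{group} with $p=2$. It has
degree $k(k-1)$. Suppose that $M$ has a complement $G$ in $H$, and let $G$ act on
$\Omega$ and $U$ through $\pi$. A vector fixed by $G$ has all its coordinates equal,
and so has coordinate sum $0$. We obtain a contradiction by finding a fixed vector
$w$ with $s(w)=1$.

Let $Y$ and $X$ be the setwise and pointwise stabilizers of $\{1,2\}$ in $G$, so
that $[Y:X]=2$. Let $x$ be one of the two points of $\Lambda_{\{1,2\}}$. Since
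$X\cong A_{k-2}$ has no subgroup of index $2$, it fixes $x$. Thus $G_x$ is $Y$ or
$X$. If $G_x=Y$, then the orbit $T=x^G$ is a transversal, and we take $w=\beta(T)$.

If $G_x=X$, then $G$ is transitive on $\Lambda$, and $f(x^g)=e_1^g$ $(g\in G)$
defines a $G$-equivariant map $f:\Lambda\to U$. It sends the two points of
$\Lambda_{\{i,j\}}$ to $e_i$ and $e_j$. For a transversal $T$, put
\[
w=\beta(T)+\sum_{y\in T}f(y).
\]
Changing the point of $T$ in $\Lambda_{\{i,j\}}$ adds $e_i+e_j$ both to $\beta(T)$
and to the sum, so $w$ is independent of $T$. Replacing $T$ by $T^g$ replaces $w$ by
$w^g$, so $G$ fixes $w$. Finally $s(w)=1+\binom k2=1$ in $\F_2$, because $4$ divides
$k$.
\end{proof}

\end{document}
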